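# Exact statistics of closed paths and parallel field magnetoresistance in double layer structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak localization in layers coupled by inter-layer transitions is studied in a parallel magnetic field, without the diffusion approximation. The distribution of the vertical area $S_x$ enclosed by closed paths, so far found by computer simulation, is obtained exactly for any number of unequal layers. Without dephasing it has a universal $1/S_x$ tail, twice as high as the known tail for the perpendicular field. This reverses the inequality between the two distributions proposed earlier. For two arbitrary layers the magnetoconductance is reduced to one integral of an algebraic function, valid for any transition probability and dephasing length and through to saturation. For identical layers its backscattering part is proved to grow with the transition probability up to the value $1/2$, and to approach saturation as $(\ln B)/B$.

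## I. Introduction

An electron that can pass between parallel 2D layers has closed paths that do not lie in one plane. A magnetic field along the layers threads these paths and suppresses their interference. The resulting negative magnetoresistance is therefore a probe of inter-layer transitions.

Minkov, Germanenko, Rut, Khrykin, Shashkin and Danil'tsev [1] measured this effect in a double quantum well. Using the method of Ref. [2], they extracted the distribution functions $W(S_x)$ and $W(S_z)$ of the areas seen by parallel and perpendicular fields. They compared these with a simulation in which an electron changes layer with probability $t$ at each collision. They found that the parallel field effect grows with $t$ and that $W(S_x)$ falls much faster than $W(S_z)$. They also argued that $W(S_z)>W(S_x)$ at equal areas.

Raichev and Vasilopoulos [3] calculated the magnetoconductance of two layers in the diffusion approximation. Their result describes the data of Ref. [1] only at low fields. Diffusive theories also exist for superlattices [4] and for wells with several subbands [5]. Averkiev, Golub, Tarasenko and Willander [6] treated intersubband transitions beyond the diffusion approximation, including the nonbackscattering contribution [7], but only for a perpendicular field. We know of no published analytical solution for the statistics of $S_x$ or for the ballistic parallel field regime of the model of Ref. [1].

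In this paper we solve that model and drop the assumption of identical layers. We obtain the area distribution function at all areas [Eq. (8)], its universal limits [Eqs. (10)–(12)], and the magnetoconductance as a single integral [Eqs. (18) and (19)]. We also prove the growth with $t$ seen in the simulation. The tools are standard: the proper-time representation of a propagator and the spheroidal coordinates used for two-center integrals.

## II. Basic equations

Consider $M$ infinite layers at heights $z_i$, not all equal. Layer $i$ has mean free path $l_i$ and phase breaking length $l_{\varphi i}$. The scatterers are point-like and isotropic. At each collision the electron goes from layer $i$ to layer $j$ with probability $t_{ij}$. The matrix $\hat t=(t_{ij})$ is assumed irreducible and aperiodic. The case of Ref. [1] is two identical layers with $z_1-z_2=Z_0$ and $t_{12}=t_{21}=t$.

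A flight $\mathbf r$ in layer $i$ has the weight

$$
p_i(\mathbf r)=\frac{e^{-m_ir}}{2\pi l_ir},\qquad m_i=\frac1{l_i}+\frac1{l_{\varphi i}} . \tag{1}
$$

A closed path consists of flights $\mathbf r_j=(x_j,y_j)$ in layers $i_j$, with $j=1,\dots,N$ and $i_{N+1}=i_1$. As in Refs. [2, 6], we keep the paths with $N\ge3$. A path encloses the vertical area $S_x=\sum_jz_{i_j}y_j$ and has the weight

$$
2\pi l_{i_1}^2\,\delta\Big(\sum_j\mathbf r_j\Big)\prod_{j=1}^Np_{i_j}(\mathbf r_j)\,t_{i_ji_{j+1}} . \tag{2}
$$

Let $\Phi(S)\,dS$ be the total weight of paths with $S_x$ in $dS$. The backscattering correction in a field $B_x$ is

$$
\delta\sigma=-G_0R(\beta),\qquad R(\beta)=\int\Phi(S)\cos\beta S\,dS, \tag{3}
$$

where $G_0=e^2/2\pi^2\hbar$ and $\beta=2eB_x/\hbar$. We write $\Delta\sigma=G_0[R(0)-R(\beta)]$, and $\Phi_\infty$ for $\Phi$ without dephasing. In the notation of Ref. [1], $\Phi_\infty=4\pi l^2W(S_x)$ and $\Phi=\Phi_\infty\exp(-\overline L/l_\varphi)$, where $\overline L$ is the average length of closed paths.

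Fourier transformation of the $\delta$-function gives

$$
R=\int\frac{d^2q}{2\pi}\sum_il_i^2\sum_{N\ge3}\big[(\hat P\hat t)^N\big]_{ii},\qquad \hat P=\operatorname{diag}\frac1{l_i\rho_i}, \tag{4}
$$

with $\rho_i=(m_i^2+q_i^2)^{1/2}$ and $\mathbf q_i=\mathbf q+\beta z_i\hat{\mathbf y}$.

The nonbackscattering contribution is obtained by replacing $l_{i_1}^2$ in Eq. (2) with $l_{i_1}l_{i_N}\cos\theta$, where $\theta$ is the angle between $\mathbf r_N$ and $\mathbf r_1$. We denote its area density by $\Phi^{\rm nb}$. It adds to $R$ the term

$$
R^{\rm nb}=-\int\frac{d^2q}{2\pi}\sum_{ij}\frac{t_{ij}\,\big[\hat t(\hat P^{-1}-\hat t)^{-1}\hat t\big]_{ji}\;\mathbf q_i\cdot\mathbf q_j}{\rho_i\rho_j(\rho_i+m_i)(\rho_j+m_j)} . \tag{5}
$$

The weights in Eqs. (4) and (5) are those derived from diagrams in Ref. [6], Eqs. (28) and (29), here supplied with the phase of the parallel field. They define the model, and "exact" below means exact within it. As in Ref. [1], $\Delta\sigma$ denotes the backscattering part unless stated otherwise.

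## III. Statistics of closed paths

### A. Area distribution function

Put $\epsilon_i=m_i^2-l_i^{-2}$. Then

$$
\frac1{l_i\rho_i}=\int_0^\infty ds\,\kappa_i(s)\,e^{-\epsilon_is-sq_i^2},\qquad \kappa_i(s)=\frac{e^{-s/l_i^2}}{l_i\sqrt{\pi s}} . \tag{6}
$$

Here $\kappa_i$ is a probability density with mean $l_i^2/2$. Thus each flight is a Gaussian step with a random width $s$.

Let $i_1,i_2,\dots$ be the Markov chain with matrix $\hat t$, and draw each $s_j$ independently from $\kappa_{i_j}$. Let $\Lambda_i$ be the sum of those $s_1,\dots,s_N$ that belong to layer $i$, and define

$$
\Lambda=\sum_i\Lambda_i,\qquad E=\sum_i\epsilon_i\Lambda_i,\qquad v=\frac1\Lambda\sum_{i<j}\Lambda_i\Lambda_j(z_i-z_j)^2 . \tag{7}
$$

We use the notation $\langle Y\rangle_N=\sum_il_i^2\,\mathbb E_i[Y;\,i_{N+1}=i]$, where $\mathbb E_i$ is the average for a chain started in layer $i$. The area distribution is then

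$$
\Phi(S)=\sum_{N\ge3}\Big\langle\frac{e^{-E}}{2\Lambda}\,g_v(S)\Big\rangle_N,\qquad g_v(S)=\frac{e^{-S^2/4v}}{\sqrt{4\pi v}} . \tag{8}
$$

Paths that stay at one height have $v=0$ and give $g_0=\delta(S)$.

To prove Eq. (8), insert Eq. (6) into Eq. (4) and complete the square:

$$
\sum_js_jq_{i_j}^2=\Lambda(\mathbf q+\beta\bar z\hat{\mathbf y})^2+\beta^2v,\qquad \bar z=\frac1\Lambda\sum_i\Lambda_iz_i .
$$

Integration over $\mathbf q$ gives

$$
R(\beta)=\sum_{N\ge3}\Big\langle\frac{e^{-E-\beta^2v}}{2\Lambda}\Big\rangle_N , \tag{9}
$$

which is the Fourier transform of Eq. (8). All terms are positive. Hence $\Phi$ decreases with $|S|$, and $\Delta\sigma$ is an increasing concave function of $B_x^2$.

The last property also holds at any fixed perpendicular field. For given widths, the sets $\{x_j\}$ and $\{y_j\}$ are independent Gaussian vectors, and $S_z$ is bilinear in them. Averaging the phase factor of $S_z$ over $\{x_j\}$ gives a positive Gaussian weight for $\{y_j\}$. Since $S_x$ is linear in $\{y_j\}$, the result is again a positive constant times $e^{-\beta^2v'}$ with $v'\ge0$.

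### B. Large areas and weak dephasing

Let $f_i$ be the stationary distribution of $\hat t$. Put $\ell^2=\sum_if_il_i^2$ and $w_i=f_il_i^2/\ell^2$, so that $w_i$ is the share of layer $i$ in the Drude conductivity. Define

$$
\zeta^2=\sum_{i<j}w_iw_j(z_i-z_j)^2,\qquad L^{-2}=\sum_iw_i\epsilon_i,\qquad S_\varphi=\zeta L .
$$

Fix $z_i$, $l_i$ and $\hat t$. As $S\to\infty$, uniformly in the phase breaking lengths,

$$
S\,\Phi(S)=e^{-S/S_\varphi}+o(1), \tag{10}
$$

$$
\Phi^{\rm nb}(S)=O(S^{-3}). \tag{11}
$$

At any fixed $S\neq0$, including the ballistic range, weak dephasing ($S_\varphi\to\infty$) gives a correction whose leading term does not depend on $S$:

$$
\Phi_\infty(S)-\Phi(S)=\frac{1+o(1)}{S_\varphi}. \tag{12}
$$

The proofs use three facts. We set $\ell=1$, and $c,C$ denote positive constants.

1. By ergodicity of the finite chain, $\langle1\rangle_N\to1$. Also $\Lambda_i/N$ has mean $w_i/2+O(1/N)$ and variance $O(1/N)$. Hence, in probability, $\Lambda/N\to1/2$ and $v/\Lambda\to\zeta^2$. Since $\epsilon_i\le1/(w_iL^2)$, also $E=\Lambda/L^2+o(N/L^2)$.
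2. By Chebyshev's inequality and Eq. (7), $\operatorname{Prob}(v<cN)\le C/N$.
3. Always $v\le H^2\Lambda$, where $H$ is the thickness of the structure. Moreover, $\Lambda$ is at least $\min_il_i^2$ times a gamma variable of shape $N/2$. So every moment of $N/\Lambda$ stays bounded as $N\to\infty$.

*Derivation of Eq. (10).* Put $G(y)=g_y(1)$, so that $Sg_v(S)=G(v/S^2)$. Then

$$
S\Phi=\sum_N\frac{J_N}N,\qquad J_N=\Big\langle\frac N{2\Lambda}e^{-E}G(v/S^2)\Big\rangle_N .
$$

Let $n=N/S^2$ and note that $G(y)\le C\min(y,1,y^{-1/2})$. Fact 3 gives $J_N\le Cn$. For $n\ge1$ and large $S$, fact 2 bounds the mean of $G^2$ by $C/n+C/N\le C'/n$. The Cauchy–Schwarz inequality and fact 3 then give

$$
J_N\le C\min(n,n^{-1/2}). \tag{13}
$$

This bound is integrable against $dn/n$ and does not depend on dephasing.

Now let $S\to\infty$ with $S/S_\varphi\to x<\infty$. At fixed $n$, facts 1 and 3 give $J_N\to e^{-x^2y}G(y)$, where $y=\zeta^2n/2$. By dominated convergence,

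$$
S\Phi\to\int_0^\infty\frac{dy}y\,\frac{e^{-x^2y-1/4y}}{\sqrt{4\pi y}}=e^{-x}. \tag{14}
$$

If $S/S_\varphi\to\infty$, then $S\Phi\to0$, because $\Phi$ decreases with each $\epsilon_i$ and Eq. (14) holds for every finite $x$. Every sequence has a subsequence of one of these two kinds, which proves uniformity.

*Derivation of Eq. (11).* In Eq. (5) use

$$
\frac1{\rho_i(\rho_i+m_i)}=\int_0^\infty ds\,\operatorname{erfc}(m_i\sqrt s)\,e^{-sq_i^2},\qquad \operatorname{erfc}(m_i\sqrt s)\le l_i^2\kappa_i(s).
$$

The integral over $\mathbf q$ now gives

$$
\frac{e^{-\beta^2v}}{2\Lambda}\Big[\frac1\Lambda+\beta^2(z_{i_1}-\bar z)(z_{i_N}-\bar z)\Big].
$$

The Fourier transform of $\beta^2e^{-\beta^2v}$ is $-g_v''(S)$, and $1/\Lambda\le H^2/v$. Therefore

$$
|\Phi^{\rm nb}(S)|\le\frac C{S^3}\sum_N\Big\langle\frac{\tilde G(v/S^2)}\Lambda\Big\rangle_N,\qquad \tilde G(y)=(y^{-1}+y^{-2})G(y).
$$

The function $\tilde G$ obeys the same bound as $G$. The sum is thus bounded by the estimate (13).

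*Derivation of Eq. (12).* Write

$$
L(\Phi_\infty-\Phi)=\sum_N\frac{J_N'}N,\qquad J_N'=\Big\langle\frac N{2\Lambda}(1-e^{-E})\,Lg_v(S)\Big\rangle_N ,
$$

and now let $n=N/L^2$. We have $g_v(S)\le C\min(|S|^{-1},v^{-1/2})$. At fixed $S$, fact 2 therefore bounds the mean of $g_v^2$ by $C/N$.

The inequality $1-e^{-E}\le C\Lambda/L^2$ gives $J_N'\le Cn^{1/2}$. For $n\ge1$ the Cauchy–Schwarz inequality gives $J'_N\le Cn^{-1/2}$. At fixed $n$, the averaged quantity converges in probability and has a bounded moment of order $4/3$, by Hölder's inequality. Its average therefore converges too. With $y=n/2$, dominated convergence yields

$$
L(\Phi_\infty-\Phi)\to\int_0^\infty\frac{dy}y\,\frac{1-e^{-y}}{\zeta\sqrt{4\pi y}}=\frac1\zeta ,
$$

which is Eq. (12).

## IV. Negative magnetoresistance

### A. Two arbitrary layers

Let $M=2$, let the phase breaking lengths be finite, and put $k=\beta Z_0/2$. After a shift of $\mathbf q$,

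$$
\rho_{1,2}^2=m_{1,2}^2+q_x^2+(q_y\pm k)^2 .
$$

These are squared distances from two foci, so we introduce $u$ and $h$ by $\rho_{1,2}=u\pm h$. With $m_\pm=(m_1\pm m_2)/2$,

$$
uh=kq_y+m_+m_-,\qquad u^2+h^2=q^2+k^2+m_+^2+m_-^2 .
$$

Eliminating $q_y$ gives $k^2q_x^2=U[h_0^2-(h-h_c)^2]$, where

$$
U=u^2-k^2,\qquad h_c=\frac{m_+m_-u}U,\qquad h_0^2=\frac{k^2(U-m_+^2)(U-m_-^2)}{U^2}. \tag{15}
$$

The minimum of $u$ over the plane is $u_0=(k^2+m_+^2)^{1/2}$. Each curve $u={\rm const}>u_0$ is an ellipse, on which $h=h_c+h_0\cos\phi$ with $0\le\phi<2\pi$. The Jacobian is

$$
d^2q=\frac{(u^2-h^2)\,du\,dh}{k|q_x|}=\frac{\rho_1\rho_2\,du\,d\phi}{\sqrt U}. \tag{16}
$$

Suppose that $Q(h)$ is rational, vanishes at infinity, and has only simple real poles $y$, all outside the range of $h$. Partial fractions then give

$$
\int_0^{2\pi}\frac{d\phi}{2\pi}\,Q=-\sum_y\frac{\operatorname{sgn}(y-h_c)\operatorname{Res}_yQ}{X(y)},\qquad X(y)=\sqrt{(y-h_c)^2-h_0^2}. \tag{17}
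$$

We take for $Q$ the integrand of Eq. (4) multiplied by $\rho_1\rho_2$. It vanishes as $h\to\infty$ because the series starts at $N=3$. Put

$$
c_{ij}=\frac{t_{ij}}{l_i},\qquad d=\frac{c_{11}-c_{22}}2,\qquad A^2=\Big(u-\frac{c_{11}+c_{22}}2\Big)^2-c_{12}c_{21}.
$$

The full geometric series, taken from $N=0$, contributes $F(h)/D$ to $Q$, where

$$
D=(\rho_1-c_{11})(\rho_2-c_{22})-c_{12}c_{21}=A^2-(h-d)^2,
$$

$$
F(h)=(u^2-h^2)\big[l_1^2(u+h)(u-h-c_{22})+l_2^2(u-h)(u+h-c_{11})\big].
$$

On the integration range $D>0$, since $\rho_i>1/l_i=c_{i1}+c_{i2}$. The poles $d\pm A$ thus lie on opposite sides of that range.

The subtracted terms $N=0,1,2$ have only two poles. They come from $t_{11}^2\rho_2/\rho_1$ and $t_{22}^2\rho_1/\rho_2$ and lie at $h=\mp u$. Equations (16) and (17) now give

$$
\boxed{R=\int_{u_0}^\infty\frac{du}{\sqrt U}\left\{\frac1{2A}\left[\frac{F(d+A)}{X(d+A)}+\frac{F(d-A)}{X(d-A)}\right]-2u\left[\frac{t_{11}^2}{X(-u)}+\frac{t_{22}^2}{X(u)}\right]\right\}} \tag{18}
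$$

No smallness of the field, the transition probabilities or $l_i/l_{\varphi i}$ has been assumed.

The nonbackscattering term is handled in the same way. We have $q_i^2=\rho_i^2-m_i^2$ and $\mathbf q_1\cdot\mathbf q_2=u^2+h^2-m_+^2-m_-^2-2k^2$. So $\rho_1\rho_2$ times the integrand of Eq. (5) is rational in $h$ and vanishes at infinity. Its poles are simple and lie at $d\pm A$, $\pm u$, $-u-m_1$ and $u+m_2$. Equation (17) therefore reduces $R^{\rm nb}$ to a single algebraic integral as well.

### B. Identical layers

Measure lengths in units of $l$, and put

$$
a=1+l/l_\varphi,\qquad k=eB_xZ_0l/\hbar,\qquad \mu=1-t,\qquad \lambda=1-2t .
$$

Then $A^2=(u-1)(u-\lambda)$, and Eq. (18) becomes

$$
R=\int_{\sqrt{a^2+k^2}}^\infty du\left\{\frac{2(\mu u-\lambda)(2\mu u-\lambda)}{A\sqrt{(A^2-k^2)U+a^2k^2}}-\frac{4\mu^2u}{\sqrt{U^2+a^2k^2}}\right\}. \tag{19}
$$

This formula replaces the simulation of $\Delta\sigma(B_x)$ in Ref. [1].

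As a check, at $k=0$ the integrand equals $1/[u(u-1)]+\lambda^3/[u(u-\lambda)]$, so that

$$
R(0)=\ln\frac a{a-1}+\lambda^2\ln\frac a{a-\lambda}. \tag{20}
$$

The same value follows directly from Eq. (4). Indeed, the eigenvalues of $\hat t$ are $1$ and $\lambda$, and for $p_\pm=1/\rho_{1,2}$ one has $\int p_\pm^N\,d^2q/2\pi=a^{2-N}/(N-2)$.

*Dependence on the transition probability.* At every nonzero field and every finite $l_\varphi$, $\Delta\sigma$ increases strictly with $t$ on $0\le t\le1/2$.

To show this, use the invariance of $\int p_\pm^Nd^2q$ under shifts of $\mathbf q$:

$$
\frac{\Delta\sigma}{G_0}=\int\frac{d^2q}{2\pi}\sum_{N\ge3}K_N,\qquad K_N=\tfrac12(1+\lambda^N)(p_+^N+p_-^N)-\operatorname{Tr}(\hat P\hat t)^N .
$$

Let $|e\rangle=(1,1)/\sqrt2$ and $|o\rangle=(1,-1)/\sqrt2$. Then $\hat t=\lambda+(1-\lambda)|e\rangle\langle e|$ and $\partial_\lambda\hat t=|o\rangle\langle o|$. Hence

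$$
-\partial_\lambda K_N=N\,\langle o|\,\hat P(\hat t\hat P)^{N-1}-\lambda^{N-1}\hat P^N\,|o\rangle .
$$

Expand each $\hat t$ into its two terms. The product without projectors cancels $\lambda^{N-1}\hat P^N$. A product with $j\ge1$ projectors equals

$$
\lambda^{N-1-j}(1-\lambda)^j\;\frac{p_+^{n_0}-p_-^{n_0}}2\;\frac{p_+^{n_j}-p_-^{n_j}}2\;\prod_{i=1}^{j-1}\frac{p_+^{n_i}+p_-^{n_i}}2 ,
$$

with all $n_i\ge1$. The two differences have the same sign. So each such product is positive for $0<\lambda<1$ and $p_+\ne p_-$. Since $\lambda$ decreases with $t$, the statement follows.

*Upper bound.* For all $t\le1/2$ and all fields,

$$
\Delta\sigma\le G_0\ln\frac{1-(a^2+k^2)^{-1/2}}{1-a^{-1}} . \tag{21}
$$

By monotonicity it suffices to take $t=1/2$, where $R(0)=\ln[a/(a-1)]$. Equation (7) gives $v\le Z_0^2\Lambda/4$, so $E+\beta^2v\le(a^2+k^2-1)\Lambda$. By Eq. (9), $R$ is then at least its zero-field value with $a^2$ replaced by $a^2+k^2$. This is Eq. (21).

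*High fields.* At fixed $0<t<1$ and $a>1$, as $k\to\infty$,

$$
\frac{\Delta\sigma}{G_0}=\ln\frac a{a-1}+\lambda^2\ln\frac a{a-\lambda}-2\mu^2\ln\frac a{a-\mu}-3\mu t^2\,\frac{\ln k}k+O(k^{-1}). \tag{22}
$$

Paths confined to one layer contribute $2\mu^2\ln[a/(a-\mu)]$ to $R$ at any field. Three-flight paths that visit both layers contribute $3\mu t^2(p_+^2p_-+p_+p_-^2)$ to the integrand of Eq. (4).

In the disc $q_1\le k$ we have $p_-=1/(2k)+O((1+q_1)/k^2)$. Outside it, rescaling $\mathbf q$ by $k$ bounds the integral of $p_+^2p_-$ by $C/k$. Thus

$$
\int p_+^2p_-\,\frac{d^2q}{2\pi}=\frac{\ln k}{2k}+O(k^{-1}).
$$

For $N\ge4$, every monomial that contains both $p_+$ and $p_-$ is at most $a^{4-N}(p_+^3p_-+p_+p_-^3)$. The coefficients sum to at most $\operatorname{Tr}\hat t^N\le2$. The same splitting shows that all these terms together are $O(1/k)$, which proves Eq. (22).

With Eq. (5) included, the saturation value shifts and the coefficient 3 in Eq. (22) becomes 2. To see this, put $\mathbf V_\pm=\mathbf q_{1,2}/[\rho_{1,2}(\rho_{1,2}+a)]$. The additional three-flight terms that visit both layers are

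$$
-\mu t^2\big[V_+^2p_-+V_-^2p_++2\,\mathbf V_+\!\cdot\mathbf V_-\,(p_++p_-)\big].
$$

Since $V_\pm^2=p_\pm^2+O(p_\pm^3)$, the first two give $-\mu t^2(\ln k)/k+O(1/k)$. The last is $O(1/k)$, because $\mathbf V_+p_+$ is odd in $\mathbf q_1$ and $\mathbf V_-p_-$ is odd in $\mathbf q_2$. Longer paths are bounded as before, using $|\mathbf V_\pm|\le p_\pm$.

## V. Discussion

We first compare the two area distributions. For the perpendicular field, diffusion theory and simulation give $4\pi l^2W(S_z)\simeq1/(2S_z)$ at large areas in coupled layers [1, 2]. For the parallel field, Eq. (10) gives $4\pi l^2W(S_x)\simeq1/S_x$ for every $0<t<1$. At equal large areas, therefore,

$$
W(S_x)/W(S_z)\to2 .
$$

The inequality $W(S_z)>W(S_x)$ of Ref. [1] is reversed.

The reason is simple. Each logarithmic interval of $N$ carries the same return probability. Since $S_z\propto N$ while $S_x\propto N^{1/2}$, that probability is packed into half as long an interval of $\ln S_x$.

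The steep decline reported in Ref. [1] is thus not an asymptotic property of $W(S_x)$ in this model. Two cutoffs can produce it.

The first is the limit on path length in a simulation. If only paths with $N\le N_m$ are kept, the integral in Eq. (14) acquires an upper limit. For identical layers without dephasing it gives

$$
S\Phi_\infty\simeq\operatorname{erfc}(S/S_m),\qquad S_m=Z_0l\sqrt{N_m/2}.
$$

Reference [1] follows the procedure of Ref. [2], where $N_m=10^3$. With this value, $Z_0=200$ Å and $l=480$ Å, one finds $S_m\approx2\times10^{-10}$ cm$^2$.

The second is dephasing. For identical layers $S_\varphi\simeq Z_0\sqrt{ll_\varphi/8}$. At the lowest temperature of Ref. [1], $l_\varphi=3.4\ \mu$m and $S_\varphi\approx0.3\times10^{-10}$ cm$^2$. The decline was seen beyond $0.8\times10^{-10}$ cm$^2$, where the factor $e^{-S/S_\varphi}$ is below $0.1$.

Extrapolation to zero temperature does not easily remove this factor. By Eq. (12), $\Phi$ has a square-root singularity in $1/l_\varphi$, so the natural extrapolation variable is $l_\varphi^{-1/2}$. Since $S_\varphi$ is only about $3Z_0l$ in this sample, these numbers are estimates. We have not reprocessed the data.

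The average length of closed paths follows from the same equations. At large areas, with $S_x/S_\varphi$ fixed,

$$
\overline L(S_x)\simeq\frac{l_\varphi S_x}{S_\varphi}\simeq\frac{S_x}{Z_0}\sqrt{\frac{8l_\varphi}l}.
$$

At any fixed area, Eq. (12) shows that $\overline L$ diverges as $l_\varphi^{1/2}$. This accounts for the large values of $\overline L(S_x)$ noted in Ref. [1].

For unequal layers with conductivities $\sigma_1$ and $\sigma_2$, one has $\zeta=Z_0\sqrt{\sigma_1\sigma_2}/(\sigma_1+\sigma_2)$. If the mobilities are equal, the two densities measured in Ref. [1] change $\zeta$ by only 0.5%.

We next compare with the diffusion theory [3]. The Fourier transform of $e^{-|S|/S_\varphi}/|S|$ gives $\Delta\sigma=G_0\ln(1+\beta^2S_\varphi^2)$. This is the low-field law of Ref. [3], Eq. (32), so the form of Eq. (10) could be anticipated from that work. Here it is established as a pointwise limit of the full statistics, for any number of unequal layers and with the nonbackscattering term under control.

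For $t\ll1$ and $l\ll l_\varphi$, the constant in Eq. (22) reduces to the saturation value of Ref. [3], Eq. (29). The approach to saturation is different: diffusion theory gives $B^{-2}$, while the exact result is $(\ln B)/B$. The slower law comes from three-flight paths, which diffusion theory cannot describe.

The results share the limits of the model of Ref. [1]. Scattering is isotropic, transitions are incoherent with field-independent probabilities, and spin effects are omitted. Monotonicity in $t$ and the bound (21) are proved only for the backscattering part in identical layers.

## VI. Conclusion

We have solved the collision model of coupled layers in a parallel magnetic field beyond the diffusion approximation. The distribution of vertical areas is an explicit positive mixture of Gaussians. Its tail is $1/S_x$ for any coupled structure, and dephasing cuts it off at the area $S_\varphi$. For two arbitrary layers the magnetoconductance is the single integral (18). For identical layers it increases strictly with $t$ up to $t=1/2$. Once $l$, $l_\varphi$ and $Z_0$ are known, its value at one field therefore fixes the transition probability uniquely in that range.

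## References

[1] G. M. Minkov, A. V. Germanenko, O. E. Rut, O. I. Khrykin, V. I. Shashkin, and V. M. Danil'tsev, Phys. Rev. B **62**, 17089 (2000); cond-mat/0003168.

[2] G. M. Minkov, A. V. Germanenko, V. A. Larionova, S. A. Negashev, and I. V. Gornyi, Phys. Rev. B **61**, 13164 (2000); cond-mat/9912430.

[3] O. E. Raichev and P. Vasilopoulos, J. Phys.: Condens. Matter **12**, 589 (2000); cond-mat/9912169.

[4] C. Mauz, A. Rosch, and P. Wölfle, Phys. Rev. B **56**, 10953 (1997).

[5] J. S. Meyer, A. Altland, and B. L. Altshuler, Phys. Rev. Lett. **89**, 206601 (2002); cond-mat/0105623.

[6] N. S. Averkiev, L. E. Golub, S. A. Tarasenko, and M. Willander, J. Phys.: Condens. Matter **13**, 2517 (2001); cond-mat/0106130.

[7] A. P. Dmitriev, V. Yu. Kachorovskii, and I. V. Gornyi, Phys. Rev. B **56**, 9910 (1997).

Equation numbers quoted from Refs. [3] and [6] are those of the arXiv versions.
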